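\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sA}{\mathcal{A}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[The stably rational locus for some conic bundles]{On the stably rational locus for some conic bundles and degenerations along a plane cubic}
\author{Claude}
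\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohning and Graf von Bothmer showed that a very general hypersurface of bidegree $(2,n)$ in $\PP^2\times\PP^2$, $n\ge 2$, is not stably rational. For $n\ge 6$ we determine exactly how general it has to be: an irreducible family of stably rational hypersurfaces, singular ones allowed, has codimension at least $\binom{n+2}{2}-2$ in the linear system, and equality holds only for the conic bundles with a constant section. The same bound holds for every other stable birational type. For all $n\ge 2$ we obtain the bound $\binom n2$. The proof shows that a family of smaller codimension must contain a conic bundle of Artin-Mumford type ramified along a prescribed cubic curve.
\end{abstract}

\maketitle

\section{Introduction, statement of the problem and earlier work}\label{sIntro}

The ground field is $\CC$. Let $S_d$ be the space of forms of degree $d$ in $u,v,w$ and let $N_d=\dim S_d$, so that $N_d=\binom{d+2}{2}$ for $d\ge0$ and $N_d=0$ for $d<0$. Let $V_d$ be the space of quadratic forms in $x,y,z$ with coefficients in $S_d$; we also regard them as symmetric $3\times 3$ matrices. A nonzero $A\in V_n$ defines a hypersurface
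\[
X_A\subset \PP^2_{(x:y:z)}\times\PP^2_{(u:v:w)}
\]
of bidegree $(2,n)$, fibered in conics over the second factor. B\"ohning and Graf von Bothmer \cite{BB18} proved that for $n\ge2$ the very general $X_A$ is not stably rational. In other words, every irreducible family of stably rational members has codimension at least $1$ in $\PP(V_n)$. We ask for the true codimension.

There is an obvious large family. Let $\Sigma_n\subset\PP(V_n)$ be the locus of hypersurfaces with a constant section, i.e.\ those containing a plane $\{p\}\times\PP^2$. For a given $p$ this imposes $N_n$ linear conditions, and the general member contains only one such plane. So $\Sigma_n$ is closed and irreducible of codimension $N_n-2$, and its general member is rational.

Call a variety $X$ a \emph{stable retract} of a variety $T$ if for some $r$ there are rational maps $X\dashrightarrow T\times\PP^r\dashrightarrow X$ whose composite is defined and is the identity. This holds if $X$ is stably birational to $T$. If $T$ is a point, it means that $X$ is retract rational. We prove

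\begin{theorem}\label{tMain}
Let $n\ge2$, let $T$ be any variety, and let $Z\subset\PP(V_n)$ be an irreducible closed subvariety. Suppose that the members of $Z$ which are integral and stable retracts of $T$ do not lie in a countable union of proper closed subsets of $Z$. Then:
\begin{enumerate}
\item $\codim Z\ge\binom n2$.
\item If $n\ge6$, then $\codim Z\ge\binom{n+2}{2}-2$, with equality only for $Z=\Sigma_n$.
\end{enumerate}
\end{theorem}

Thus for $n\ge6$ the theorem of \cite{BB18} remains true on \emph{every} irreducible family of smooth hypersurfaces of codimension at most $N_n-2$, and every such family contains uncountably many stable birational types. For an individual hypersurface we get the following.

\begin{corollary}\label{cTrdeg}
Let $n\ge6$ and let $X_A$ be integral. Suppose that the ratios of the $6N_n$ coefficients of $A$ generate a field of transcendence degree at least $5N_n+1$ over $\QQ$. Then $X_A$ is stably rational if and only if it has a constant section.
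\end{corollary}

\begin{proof}
Let $Z$ be the closure of $[A]$ over $\bar\QQ$, so that $\dim Z\ge\dim\Sigma_n$. Its very general member is conjugate to $X_A$ under $\mathrm{Aut}(\CC)$. If $X_A$ is stably rational, Theorem \ref{tMain} gives $Z=\Sigma_n$. Conversely, if $[A]\in\Sigma_n$, then $[A]$ is generic in $\Sigma_n$ and $X_A$ is rational.
\end{proof}

Part (2) has the shape of the explicit Noether-Lefschetz theorem of Green and Voisin \cite{Gr89}, \cite{Voi88}, with constant sections in the role of lines on a surface. Two problems are left open. For $2\le n\le5$ we only show that the smallest codimension lies between $\binom n2$ and $\binom{n+2}2-2$. Also, all members of $\Sigma_n$ are singular, so we do not claim that the resulting bound $N_n-1$ for families of smooth hypersurfaces is sharp. In particular we do not decide whether a smooth $X_A$ can be stably rational, as some smooth cubic threefolds are \cite{TZ26}.

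\medskip

Let us compare with earlier work. The proof in \cite{BB18} uses the degeneration method of Voisin \cite{Voi15} and Colliot-Th\'el\`ene--Pirutka \cite{CTP16}, together with the Brauer classes found by Artin and Mumford \cite{AM72} on conic bundles with reducible discriminant. The same is true of the results of Hassett, Kresch and Tschinkel \cite{HKT16}, \cite{HT19}, which include the case $n=2$. The theorem has since been extended to products of larger projective spaces, see \cite{AO18}, \cite{NO22}, \cite{LZ25}, \cite{FL26}. Variation of the stable birational type in families was studied by Shinder, Voisin and Schreieder \cite{Shi19}, \cite{Sch19c}. Recently Voisin \cite{Voi26} proved that a very general cubic or quartic threefold is determined, among smooth ones, by its stable birational type.

These results concern very general members of particular families, whereas Theorem \ref{tMain} bounds all stable birational equivalence classes. Voisin has asked for the largest dimension of a family of mutually stably birational smooth hypersurfaces in projective space \cite[Question 6.2]{Sch19c}. Part (2) answers the corresponding question for integral hypersurfaces of bidegree $(2,n)$.

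\medskip

The difficulty is that $Z$ is arbitrary, so we are not free to choose a degeneration: we have to find one inside $Z$. We fix a plane cubic $E$ with an \'etale double cover, very general with respect to $T$, and define forms \emph{of Artin-Mumford type} along $E$ (Definition \ref{dAM}). There are then two steps.

\begin{itemize}
\item[Step 1.] Show that a family as in Theorem \ref{tMain} contains no form of Artin-Mumford type, however singular.
\item[Step 2.] Show that a family without such forms has large codimension.
\end{itemize}

Step 1 combines known ideas. We use Schreieder's observation \cite{Sch19a}, \cite{Sch19b} that the singularities of the special fiber are harmless if the unramified class vanishes over them, the use of correspondences with a fixed variety as in Voisin's appendix to \cite{Shi19} and in \cite{Sch19c}, and an argument of Gabber \cite[Appendix]{CT02}. The main contribution is Step 2. Let $\GL_3$ act on $V_n$ by substitution in $x,y,z$, and let $\hat\Sigma_n\subset V_n$ be the cone over $\Sigma_n$.

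\begin{theorem}\label{tGeom}
Let $n\ge6$ and let $Z\subset V_n$ be an irreducible closed $\GL_3$-invariant subset containing no form of Artin-Mumford type. If $\codim Z\le N_n-2$, then $Z=\hat\Sigma_n$.
\end{theorem}

In Section \ref{sAM} we write down the forms of Artin-Mumford type that we need. Section \ref{sDeg} contains Step 1, the proof of Theorem \ref{tMain}(1), and the reduction of (2) to Theorem \ref{tGeom}. After some dimension counts in Section \ref{sNorm}, we obtain the sharp bound in Section \ref{sBound} and treat the case of equality in Section \ref{sEq}. Standard facts on Brauer groups (residues, purity, Tsen's theorem, the kernel of restriction to a conic) can be found in \cite{CTS21}.

\section{Explicit forms of Artin-Mumford type}\label{sAM}

From now on $\PP^2$ means $\PP^2_{(u:v:w)}$, and $K=\CC(\PP^2)$. In symbols and square classes, $g\in S_d$ stands for $g/w^d$. If $A\in V_d$ and $\det A\ne0$, we write $\beta_A\in\Br(K)[2]$ for the class of the conic $A=0$. For a diagonal form $\langle a,b,c\rangle$ it is the symbol $(-ab,-ac)$. Diagonalizing over the local ring of an irreducible curve $C\subset\PP^2$ gives the following rule.
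\begin{itemize}
\item[(R)] If $\det A$ vanishes to order exactly one along $C$, then $A|_C$ has rank $2$, and the residue $\partial_C\beta_A$ is the discriminant of its nondegenerate part.
\end{itemize}
Ranks and discriminants on a curve are always taken at its generic point.

Fix a transcendental number $\lambda$ and put
\begin{gather*}
E=\lambda^2(u^3+v^3+w^3)-(\lambda^3+4)uvw,\\
b_0=uy^2+\lambda wyz+vz^2,\qquad D=\lambda^2w^2-4uv .
\end{gather*}
Thus $D$ is the discriminant of $b_0$. We use the letters $E$ and $D$ also for the corresponding curves. The cubic $E$ is a smooth member of the Hesse pencil, and $j(E)$ is a nonconstant rational function of $\lambda$. Let $\xi$ be the square class of $D$ in $\CC(E)$, and let
\[
\alpha=(D,uE)\in\Br(K)[2].
\]

\begin{lemma}\label{lAlpha}
The class $\xi$ defines a connected \'etale double cover $\pi\colon\tilde E\to E$. The class $\alpha$ is ramified only along $E$, with residue $\xi$.
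\end{lemma}

\begin{proof}
The conic $D$ is parametrized by $(s^2:t^2:2st/\lambda)$, and
\[
E(s^2,t^2,2st/\lambda)=\lambda^2(s^3-t^3)^2 .
\]
So $D$ is everywhere tangent to $E$, and $\xi$ is unramified. If $\xi$ were trivial, $D$ would agree on $E$, hence identically, with the square of a linear form. This is not the case. The displayed formula shows that $uE$ is a square on $D$. Moreover $D$ is a square on $u=0$, and both entries of $\alpha$ have even order along $w=0$. This leaves only the residue $\xi$ along $E$.
\end{proof}

\begin{definition}\label{dAM}
A form $A\in V_d$ is \emph{of Artin-Mumford type} if $\det A\neq0$, $\partial_E\beta_A=\xi$ and $\beta_A\ne\alpha$. A subset of $V_d$ is \emph{AM-free} if it contains no such form.
\end{definition}

If $A$ is of Artin-Mumford type, so is $gA$ for every nonzero form $g$ in $u,v,w$.

\begin{proposition}\label{pExample}
The following form in $V_2$ is of Artin-Mumford type:
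\[
A_2=\begin{pmatrix}
\lambda vw-u^2&uv&uw\\
uv&\lambda uw-v^2&vw\\
uw&vw&\lambda uv-w^2
\end{pmatrix}.
\]
Consequently, for $d\ge 0$ an AM-free closed cone in $V_d$ has codimension at least
\[
N_{d-2}=N_d-(2d+1).
\]
\end{proposition}

\begin{proof}
One has $\det A_2=-uvwE$. The upper left $2\times2$ minor is
\[
\lambda w(\lambda uvw-u^3-v^3)\equiv w^2D/\lambda \pmod E .
\]
By (R), the residue of $\beta_{A_2}$ along $E$ is $\xi$. On the line $u=0$ the same minor is $-\lambda v^3w$, which is not a square. So $\beta_{A_2}$ is ramified along this line and differs from $\alpha$. Finally, an AM-free cone meets the linear space $S_{d-2}\cdot A_2$ only in the origin.
\end{proof}

An example in $V_2$ whose discriminant consists of two smooth cubics was found by computer in \cite[\S2]{BB18}. Multiplication by a form is a variant of the reducible degeneration in \cite[\S4]{BB18}, which is credited there to Jiang, Tian and Zhang and rests on \cite{To16}. We also need a complete curve of examples of a different shape.

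\begin{lemma}\label{lPencil}
There is a two-dimensional subspace $P\subset S_2$ such that $Ex^2+r\,b_0$ is of Artin-Mumford type for all nonzero $r\in P$.
\end{lemma}

\begin{proof}
Restriction to $D\simeq\PP^1$ maps $S_2$ onto the five-dimensional space of binary quartics. The squares form a three-dimensional closed cone in that space. So we can choose $P$ such that no nonzero $r\in P$ restricts to a square or to zero. The class of $Ex^2+rb_0$ is $(D,uEr)=\alpha+(D,r)$, and $(D,r)$ is unramified along $E$ but ramified along $D$.
\end{proof}

\section{The degeneration method and an argument of Gabber}\label{sDeg}

Here we carry out Step 1.

\begin{theorem}\label{tObstruction}
Let $k\subset\CC$ be a countable algebraically closed field with $\lambda\notin k$. Let $T$ be a smooth projective variety and $Z\subset V_n$ an irreducible closed subset, both defined over $k$. Suppose that $Z$ has a point $A'$, generic over $k$, such that $X_{A'}$ is integral and a stable retract of $T$. Then $Z$ is AM-free.
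\end{theorem}

We first explain how this is used.

\begin{proof}[Proof of Theorem \ref{tMain}, assuming Theorems \ref{tObstruction} and \ref{tGeom}]
We may take $T$ smooth and projective. Choose $k$ such that $T$ and $Z$ are defined over it, and then choose $\lambda\notin k$. By hypothesis some member of $Z$ which is generic over $k$ is integral and a stable retract of $T$. Let $\hat Z\subset V_n$ be the closure of the union of the $\GL_3$-translates of the cone over $Z$. It is irreducible and invariant, and a very general translate of that member is generic in $\hat Z$. So $\hat Z$ is AM-free. As $\codim Z\ge\codim\hat Z$, part (1) follows from Proposition \ref{pExample}. If $n\ge6$ and $\codim Z\le N_n-2$, then Theorem \ref{tGeom} gives $Z\subset\Sigma_n$, and so $Z=\Sigma_n$.
\end{proof}

We recall a standard way to produce one-parameter degenerations. Let $C\subset V_d$ be irreducible, closed and defined over a countable algebraically closed field $k$. Let $A\in C$ be arbitrary and let $A'\in C$ be generic over $k$. Normalizing an irreducible curve in $C$ through $A$ and $A'$, we obtain:
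\begin{itemize}
\item[(S)] the local ring $R$ of a smooth complex curve, with fraction field $F$, a point $\sA\in C(R)$ reducing to $A$, and a $k$-isomorphism $\bar F\simeq\CC$ taking $\sA$ to $A'$.
\end{itemize}
The isomorphism exists because both fields are algebraically closed extensions of $k(C)$ of the same transcendence degree. We are free to replace $F$ by a finite extension.

Now let $A$ be of Artin-Mumford type. Let $\Omega\subset X_A$ be the smooth conic bundle lying over $\{\det A\ne0\}$. Choose a smooth projective compactification $\tilde X\supset\Omega$ which maps to $\PP^2$ and whose boundary is a union of smooth divisors. The next lemma is the construction of \cite{AM72}, together with the vanishing property used in \cite{Sch19a}, \cite{Sch19b}.

\begin{lemma}\label{lVanishing}
The pull-back of $\alpha$ is a nonzero element of $\Br(\tilde X)$. Its value is zero at every scheme-theoretic point of $\tilde X$ which does not lie over the generic point of $\PP^2$.
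\end{lemma}

\begin{proof}
The kernel of $\Br(K)\to\Br(\CC(\tilde X))$ is $\{0,\beta_A\}$, so the pull-back is nonzero. It is unramified along divisors dominating $\PP^2$. Let $G\subset\tilde X$ be any other prime divisor, with generic point lying over $p\in\PP^2$. The henselian local ring $\sO_p^h$ satisfies $\Br(\sO^h_p)=\Br(\kappa(p))=0$.

If $p$ is not the generic point of $E$, then $\alpha$ is unramified on $\sO^h_p$; for a closed point $p\in E$ this holds because the \'etale cover $\pi$ splits over the henselization. By purity, $\alpha$ vanishes over the fraction field of $\sO_p^h$. If $p$ is the generic point of $E$, the same reasoning applies to $\alpha-\beta_A$, which has the same pull-back as $\alpha$. In both cases $\alpha$ vanishes over the fraction field of $\sO^h_{\tilde X,G}$. So it is unramified along $G$, with value zero at the generic point of $G$.

It follows that $\alpha\in\Br(\tilde X)$, and that $\alpha$ restricts to zero on each boundary divisor, since these are smooth. A point of $\Omega$ lies over some $p\notin E$, and $\alpha(p)=0$ unless $p$ is the generic point.
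\end{proof}

\begin{proof}[Proof of Theorem \ref{tObstruction}]
Suppose that $A\in Z$ is of Artin-Mumford type. We transport $\alpha$ to a class $\alpha_T\in\Br(T)$ and show that $\alpha_T$ is both nonzero and zero.

\emph{Construction of $\alpha_T\ne0$.} Apply (S), and let $\mathcal X$ be the hypersurface over $R$ defined by $\sA$. It is flat and projective over $R$. After replacing $T$ by $T\times\PP^r$ and extending $F$, there are rational maps $\varphi\colon\mathcal X_F\dashrightarrow T_F$ and $\psi\colon T_F\dashrightarrow\mathcal X_F$ with $\psi\varphi=\mathrm{id}$. Let $\mathcal G\subset T\times\mathcal X$ be the closure of the graph of $\psi$, with special fiber $\mathcal G_0$.

Since $\mathcal X$ is smooth over $R$ along $\Omega$, its local ring $R'$ at the generic point of $\Omega$ is a discrete valuation ring with residue field $F_0=\CC(\tilde X)$. Let $\delta\in\mathcal X(R')$ be the tautological point. By properness, $\varphi(\delta)$ extends to a point $t\in T(R')$. Denote the reductions of $\delta$ and $t$ by $\delta_0$ and $t_0$. As $T$ is smooth, $t$ defines a Gysin map, and over the fraction field of $R'$ we have $t^![\mathcal G]=[\delta]$. Specialization commutes with Gysin maps \cite[\S20.3]{Ful98}, so
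\[
t_0^![\mathcal G_0]=[\delta_0]\quad\text{in }\CH_0((X_A)_{F_0}).
\]
Let $\Gamma$ be the closure in $T\times\tilde X$ of the cycle $[\mathcal G_0]|_{T\times\Omega}$. Restricting the last equality to $\Omega$, we see that $\Gamma_*t_0-\delta_0\in\CH_0(\tilde X_{F_0})$ is represented by a cycle on the boundary.

Through its action on $H^2(-,\mu_2)$, the correspondence $\Gamma$ gives a class $\alpha_T=\Gamma^*\alpha\in\Br(T)[2]$. Using the pairing of zero-cycles with Brauer classes and Lemma \ref{lVanishing}, we find
\[
\langle t_0,\alpha_T\rangle=\langle\Gamma_*t_0,\alpha\rangle=\langle\delta_0,\alpha\rangle=\alpha\ne0\quad\text{in }\Br(F_0).
\]
Hence $\alpha_T\ne0$.

\emph{A vanishing cup product.} Cohomology now has coefficients $\ZZ/2$. Complete $\xi$ to a basis $\xi,\eta$ of $H^1(E)$, and put $\xi'=\pi^*\eta\ne0$. The class $\xi\otimes\eta+\eta\otimes\xi$ is the middle K\"unneth component of the diagonal of $E$, hence a divisor class. Its pull-back to $E\times\tilde E$ is $\xi\otimes\xi'$, which therefore vanishes at the generic point. This is the only possible residue of the class $\alpha\cup\xi'$ on the projective plane over $\CC(\tilde E)$. So $\alpha\cup\xi'$ is unramified there, and comes from $H^3(\CC(\tilde E))=0$. Thus $\alpha\cup\xi'=0$ in $H^3(K(\tilde E))$.

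At the generic point of $T$, the class $\alpha_T$ is a sum of corestrictions of values of $\alpha$ at points of $\tilde X$ defined over finite extensions $F_i$ of $\CC(T)$. By Lemma \ref{lVanishing}, each value is zero or is the pull-back of $\alpha$ along an embedding $K\subset F_i$. The projection formula gives
\begin{equation}\label{fCup}
\alpha_T\cup\xi'=0\quad\text{in }H^3(\CC(T\times\tilde E)).
\end{equation}

\emph{Gabber's argument.} Since $\tilde E$ is isogenous to $E$, its $j$-invariant is transcendental over $k$. We can therefore write $\tilde E$ as
\[
y_1^2=x_1(x_1^2+x_1+s),\qquad \xi'=(x_1),
\]
with $s$ transcendental over $k$. The class $\alpha_T$ is defined over $k$, because $H^2(T,\mu_2)$ does not change under extension of algebraically closed fields. So \eqref{fCup} already holds over a finite extension $k'$ of $k(s)$. Reduce at a place of $k'/k$ above $s=0$. The curve becomes the nodal cubic $y_1^2=x_1^2(x_1+1)$, with function field $k(r)$, where $x_1=r^2-1$. We get $\alpha_T\cup(r^2-1)=0$ over $k(T)(r)$. Taking the residue at $r=1$ gives $\alpha_T=0$, a contradiction.
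\end{proof}

\section{Norm forms on the cubic and some dimension counts}\label{sNorm}

We will use two elementary facts repeatedly.
\begin{itemize}
\item[(D1)] Let $Z$ be irreducible and closed of codimension $c$ in an affine space. Under a morphism from an irreducible variety, every component of the preimage of $Z$ has codimension at most $c$.
\item[(D2)] Let $Z$ be a closed cone in a vector space and $H$ a linear subspace. Then $Z$ meets every coset of $H$ in dimension at most $\dim(Z\cap H)$.
\end{itemize}
For (D2), pass to the points at infinity of the intersection with the coset.

Let $d\ge1$. There is a finite, nonzero number of line bundles $M$ on $\tilde E$ with $\Nm M\simeq\sO_E(d)$. Fix one, together with such an isomorphism. It has degree $3d$, and so does the rank two bundle $\pi_*M$. Put
\[
U=H^0(\tilde E,M)^3=\mathrm{Hom}(\sO_E^3,\pi_*M),\qquad\dim U=9d .
\]
To $m=(m_1,m_2,m_3)\in U$ we attach the \emph{norm form}
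\[
q_m=\Nm(m_1x+m_2y+m_3z),
\]
a quadratic form with coefficients in $H^0(\sO_E(d))=S_d/ES_{d-3}$. If $m\colon\sO_E^3\to\pi_*M$ has rank $2$, then $q_m$ has rank $2$ and discriminant $\xi$, and its radical is the line subbundle $\ker m$. In this case we put $e(m)=-\deg\ker m$. This is also the degree of the image of $m$, and $(\ker m)^{-1}$ is globally generated. So either $e(m)=0$ and the kernel is constant, or $2\le e(m)\le3d$.

\begin{lemma}\label{lNorm}
\begin{enumerate}
\item For $d\ge2$, the $m\in U$ of rank at most $1$ have codimension at least $9d/2$.
\item For $e\ge2$, the $m\in U$ of rank $2$ with $e(m)=e$ have codimension at least $3d-e$.
\item The ternary quadratic forms with coefficients in $H^0(\sO_E(d))$ which have rank at most $1$, or rank $2$ and discriminant $\xi$, depend on at most $9d$ parameters.
\item The map $\Nm\colon H^0(M)\to H^0(\sO_E(d))$ is surjective.
\end{enumerate}
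\end{lemma}

\begin{proof}
A map $\sO_E^i\to\pi_*M$ of rank $1$ is given by a line bundle $L$ of degree $l$, by $i$ sections generating $L$, and by a nonzero section of $M\otimes\pi^*L^{-1}$, up to automorphisms of $L$. Here $2l\le3d$, and either $L$ is trivial or $l\ge2$. For $l\ge2$ the number of parameters is at most
\begin{equation}\label{fRankOne}
1+il+(3d-2l)-1=3d+(i-2)l .
\end{equation}
This remains true for $2l=3d$, where there is one section but only finitely many $L$ occur. For trivial $L$ and $i=3$ the number is $3d+2$. This proves (1).

In (2), the image $Q$ of $m$ is a subsheaf of $\pi_*M$ of colength $3d-e$. Such subsheaves depend on $2(3d-e)$ parameters. If $H^1(Q)=0$, then $h^0(Q)=e$, and we get at most $2(3d-e)+3e=6d+e$ parameters for $m$. Otherwise there is a nonzero map $Q\to\sO_E$, so $\ker m$ lies in a constant plane. The plane depends on $2$ parameters, the restriction of $m$ to it on at most $3d$ by \eqref{fRankOne}, and the remaining section on $3d$. The total $6d+2$ is again at most $6d+e$.

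A nonzero form as in (3) can be written as $g\cdot\Nm(m'_1x+m'_2y+m'_3z)$, where the $m'_i$ are sections without common zero of a line bundle $M'$ on $\tilde E$, and $g$ is a rational section of $\sO_E(d)\otimes(\Nm M')^{-1}$. The second factor vanishes at no point of $E$, so $g$ is regular. Lifting the divisor of $g$ to $\tilde E$, we see that the form is $q_m$ for one of the finitely many $M$.

The map in (4) is homogeneous and vanishes only at $0$, so it is finite. Both spaces have dimension $3d$.
\end{proof}

Next we study the condition that $E^2$ divide the determinant. Let $\sK\subset\sO_E^3$ be a line subbundle of degree $-e\le-2$, and let $L=\sK^{-1}$. Put
\[
H_d=H_d(\sK)=\{B\in V_d : B|_E\text{ vanishes on }\sK\},\qquad\rho_d=\codim_{V_d}H_d .
\]
So $\rho_d$ is the rank of the evaluation map $V_d\to H^0(L^2(d))$, and $EV_{d-3}\subset H_d$.

\begin{lemma}\label{lSecond}
\begin{enumerate}
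\item Let $q$ be a form of rank $2$ on $E$ with radical $\sK$. The forms $A\in V_d$ with $A|_E=q$ and $E^2\mid\det A$ lie in one coset of $EH_{d-3}$.
\item For $d\ge0$ we have $\rho_d\ge N_d-N_{d-3}$. For $d\ge1$ we have
\[
\rho_d\ge\begin{cases}3d+2e&\text{if }e<3d,\\ 9d-2&\text{if }e=3d,\\ 9d&\text{if }e>3d.\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\det(A+EB)\equiv\det A+E\,\mathrm{tr}(\mathrm{adj}(A)B)$ modulo $E^2$. At the generic point of $E$, the matrix $\mathrm{adj}(q)$ is a nonzero multiple of $\kappa\kappa^t$, where $\kappa$ spans $\sK$. This gives (1).

Choose two constant linear forms whose restrictions to $\sK$ are sections $s_1,s_2\in H^0(L)$ without common zero. The image of $V_d$ contains $s_1^2H^0(\sO_E(d))$, which gives the first bound. The sections $s_1^2,s_1s_2,s_2^2$ give an exact sequence
\[
0\longrightarrow L^{-1}(d)^{\oplus2}\longrightarrow\sO_E(d)^{\oplus3}\longrightarrow L^2(d)\longrightarrow0 .
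\]
So $\rho_d\ge9d-2h^0(L^{-1}(d))$, and Riemann-Roch gives the rest.
\end{proof}

A form with residue $\xi$ along $E$ fails to be of Artin-Mumford type when its class is $\alpha$ itself. Such forms are rare.

\begin{lemma}\label{lConstant}
Let $C\subset V_d$ be an irreducible closed cone whose general member satisfies $\det A\ne0$ and $\beta_A=\alpha$. Then $C$ meets every coset of $EV_{d-3}$ in dimension at most $3N_{d-3}$, hence in codimension at least $3N_{d-3}$.
\end{lemma}

\begin{proof}
We claim that every $A\in C$ has the following properties.
\begin{itemize}
\item[(a)] If $\det A\ne0$, then $\beta_A=\alpha$.
\item[(b)] If $A$ is nondegenerate on a plane $\Pi\subset\CC^3$, with discriminant $\Delta$, then $K(\sqrt\Delta)$ splits $\alpha$.
\end{itemize}
Apply (S) over a field containing $\lambda$. After extending $F$ we have $\beta_\sA=\alpha$ over $F(\PP^2)$. Let $\sO$ be the local ring of $\PP^2_R$ at the generic point of the special fiber. In case (a), both classes lie in $\Br(\sO)$, so they agree there and over the residue field $K$. In case (b), the discriminant of $\sA|_\Pi$ is a unit of $\sO$. Adjoining its square root gives an \'etale extension of $\sO$ which splits $\alpha$ generically, hence everywhere. Now restrict to the closed fiber. This proves the claim.

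For $d'=d-3i\ge0$ put $C_{d'}=\{B\in V_{d'}:E^iB\in C\}$. Its members also satisfy (a) and (b). By (a), $B|_E$ cannot have rank $3$, since $\alpha$ is ramified along $E$. If $B|_E$ has rank $2$, apply (b) to a plane on which $B|_E$ is nondegenerate. The residue $\xi$ must become trivial in the resulting extension of $\CC(E)$, so $B|_E$ has discriminant $\xi$. Lemma \ref{lNorm}(3) and (D2) now give
\[
\dim C_{d'}\le9d'+\dim C_{d'-3}=3(N_{d'}-N_{d'-3})+\dim C_{d'-3}\qquad(d'\ge1),
\]
where the last term is $0$ if $d'<3$. By (b), the constant forms in $C_0$ have rank at most $1$, so $\dim C_0\le3$. By induction $\dim C_{d'}\le3N_{d'}$. Take $d'=d-3$ and use (D2).
\end{proof}

\section{Intersecting with the norm forms and the sharp bound}\label{sBound}

We prove Theorem \ref{tGeom} by induction on $n$. In this section and the next, $n\ge6$ and $Z\subset V_n$ satisfies the hypotheses of that theorem. For $d=n-3i\ge0$ put
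\[
Z_d=\{B\in V_d:E^iB\in Z\},\qquad c_d=\dim V_d-\dim Z_d .
\]
The components of $Z_d$ are closed, $\GL_3$-invariant and AM-free. Proposition \ref{pExample} and the induction hypothesis give
\begin{equation}\label{fInd}
c_d\ge N_d-(2d+1)\ \text{ for all } d,\qquad c_d\ge N_d-2\ \text{ for }6\le d<n .
\end{equation}
The second inequality is vacuous for $n=6$, so no separate base case is needed.

Choose $M$ and $U$ as in Section \ref{sNorm} for $d=n$, and let
\[
Y=\{(A,m)\in V_n\times U: A|_E=q_m\},
\]
with projection $p\colon Y\to V_n$. The fibers of $Y\to U$ are cosets of $EV_{n-3}$, and $Y\simeq U\times V_{n-3}$ is an affine space. The group $\GL_3$ acts on $Y$, and $p$ is equivariant. The aim of this section is

\begin{proposition}\label{pBound}
We have $\codim Z=N_n-2$ and $Z\cap p(Y)\subset\hat\Sigma_n$. Moreover, $Z$ contains all forms in $EV_{n-3}$ without an $x^2$-term.
\end{proposition}

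We first need a lemma which compensates for the weakness of \eqref{fInd} in degrees below $6$.

\begin{lemma}\label{lFixed}
Let $\sK\subset\sO_E^3$ be a line subbundle of degree $-e\le-2$. For $0\le d\le n-3$ with $d\equiv n\pmod 3$, put $\gamma_d=\dim H_d-\dim(Z_d\cap H_d)$. Then $\gamma_d\ge N_{d-3}-e$. If $d\ge3$, then also $\gamma_d\ge c_{d-3}$.
\end{lemma}

\begin{proof}
The second inequality follows from (D1), since $EV_{d-3}\subset H_d$. By \eqref{fInd} it implies the first one for $d\ge9$. The first one is trivial for $d<3$. For $3\le d\le8$ we use induction on $d$.

The inclusion of $\sK$ is given by three sections $s_1,s_2,s_3$ of $L=\sK^{-1}$. Among the linear forms $s_1y-s_2x$, $s_1z-s_3x$, $s_2z-s_3y$ choose two independent ones $l_1,l_2$. Then $q=b_0(l_1,l_2)$ has coefficients in $H^0(L^2(1))$, rank $2$, radical $\sK$ and discriminant $\xi$. Consider the linear space
\[
\Lambda=\{B\in V_d:B|_E\in H^0(L^{-2}(d-1))\cdot q\},\qquad EV_{d-3}\subset\Lambda\subset H_d .
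\]
The dimension $\mu$ of $\Lambda/EV_{d-3}$ is at least $\max(0,3d-3-2e)$, so $\mu\ge(3d-3)/2-e$. By (D1), some component $C$ of $Z_d\cap\Lambda$ has codimension at most $\gamma_d$ in $\Lambda$. There are three possibilities.

If $C\subset EV_{d-3}$, then by \eqref{fInd}
\[
\gamma_d\ge\mu+c_{d-3}\ge\mu+N_{d-3}-(2d-5)\ge N_{d-3}-e-\tfrac{d-7}{2}.
\]
This suffices, because $d\le8$ and $\gamma_d$ is an integer.

If $C\not\subset EV_{d-3}$ and $E^2$ divides the determinant on $C$, then Lemma \ref{lSecond}(1) and (D2) give $\dim C\le\mu+\dim(Z_{d-3}\cap H_{d-3})$. Hence
\[
\gamma_d\ge\rho_{d-3}+\gamma_{d-3}\ge(N_{d-3}-N_{d-6})+(N_{d-6}-e).
\]

In the remaining case the general $B\in C$ has residue $\xi$ along $E$, by (R). Since $C$ is AM-free, $\beta_B=\alpha$. Lemma \ref{lConstant} gives $\gamma_d\ge3N_{d-3}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pBound}]
The set $p^{-1}(Z)$ contains the origin. Let $W$ be any of its components. It is $\GL_3$-invariant, and by (D1)
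\begin{equation}\label{fW}
\codim_YW\le\codim Z\le N_n-2 .
\end{equation}
The left hand side is the codimension of the image of $W$ in $U$ plus the codimension of a general fiber in its coset of $EV_{n-3}$. We distinguish four cases according to the general point $(A,m)$ of $W$. The first three will contradict \eqref{fW}. Note that $N_n=N_{n-3}+3n=N_{n-6}+3n+h$, where $h=3n-9$.

\smallskip
\emph{Case 1: $m$ has rank at most $1$.} By Lemma \ref{lNorm}(1) and (D2), $\codim W\ge9n/2+c_{n-3}$. By \eqref{fInd} this is at least $N_n+3n/2-2$ for $n\ge9$, and at least $N_n+5-n/2$ for $6\le n\le8$.

\smallskip
\emph{Case 2: $m$ has rank $2$ and $E^2\nmid\det A$.} By (R) we have $\partial_E\beta_A=\xi$, so $\beta_A=\alpha$. Lemma \ref{lConstant}, applied to the closure of $p(W)$, gives
\[
\codim W\ge3N_{n-3}=(N_n-2)+(n^2-6n+4).
\]
The last bracket is positive for $n\ge6$.

\smallskip
\emph{Case 3: $m$ has rank $2$, $E^2\mid\det A$ and $e=e(m)\ge2$.} Take $\sK=\ker m$. By Lemma \ref{lNorm}(2), Lemma \ref{lSecond}(1) and (D2),
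\[
\codim W\ge(3n-e)+\rho_{n-3}+\gamma_{n-3}.
\]
If $e<h$, Lemmas \ref{lSecond}(2) and \ref{lFixed} show that this is at least
\[
(3n-e)+(h+2e)+(N_{n-6}-e)=N_n .
\]
If $h\le e\le3n=h+9$, they give $\rho_{n-3}-e\ge2h-9$ and $\gamma_{n-3}\ge c_{n-6}\ge N_{n-6}-(2n-11)$. Then $\codim W\ge N_n+n-7\ge N_n-1$.

\smallskip
\emph{Case 4: $m$ has rank $2$, $E^2\mid\det A$ and $\ker m$ is constant.} The kernel defines an equivariant rational map $W\dashrightarrow\PP^2_{(x:y:z)}$. Let $W_0$ be the closure of a component of its fiber over $(1:0:0)$. Then $\dim W_0=\dim W-2$, the set $W_0$ is invariant under diagonal matrices, and its $\GL_3$-translates are dense in $W$.

On $W_0$ we have $m_1=0$, so all terms of $A$ involving $x$ are divisible by $E$. As $q_m$ generically has rank $2$, the condition $E^2\mid\det A$ says that the coefficient of $x^2$ is $E^2f$ with $f\in S_{n-6}$. These two conditions define an affine space $Y_0\subset Y$ of codimension $3n+h$. By \eqref{fW},
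\begin{equation}\label{fW0}
\codim_{Y_0}W_0=\codim_YW+2-(3n+h)\le N_{n-6}.
\end{equation}

We claim that $f=0$ on $W_0$. Suppose that some point has $f=f_0\ne0$. Consider
\[
\iota\colon S_{n-6}\times S_{n-4}\to Y_0,\qquad(f,g)\mapsto(E^2fx^2+Eg\,b_0,\ 0).
\]
The set $\iota^{-1}(W_0)$ is invariant under scaling $f$ and $g$ separately. Replacing $(y,z)$ by $(ty,tz)$ and letting $t$ tend to $0$, we see that it contains $(f_0,0)$. By (D1) and \eqref{fW0} it also contains a point $(f_0,g_0)$ with $g_0\ne0$, since $N_{n-4}>N_{n-6}$. A component through this point defines a subvariety
\[
J\subset\PP(S_{n-6})\times\PP(S_{n-4})
\]
of codimension $j\le N_{n-6}$. Its class is a nonzero combination, with nonnegative coefficients, of the monomials $\zeta_1^i\zeta_2^{j-i}$, $i<N_{n-6}$, in the two hyperplane classes. With $P$ as in Lemma \ref{lPencil}, pull it back along
\[
\PP(S_{n-6})\times\PP(P)\to\PP(S_{n-6})\times\PP(S_{n-4}),\qquad([f],[r])\mapsto([f],[fr]).
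\]
The monomials become $\zeta^i(\zeta+\zeta')^{j-i}$ on $\PP^{N_{n-6}-1}\times\PP^1$. Each of these is effective and nonzero, since $i<N_{n-6}$ and $j\le N_{n-6}$. So $J$ meets the image. This means that $Z$ contains a form
\[
Ef\cdot(Ex^2+r\,b_0),\qquad f\ne0,\quad 0\ne r\in P,
\]
which is of Artin-Mumford type. This contradiction proves the claim.

The locus $f=0$ in $Y_0$ is irreducible of codimension $N_{n-6}$. By \eqref{fW0} it equals $W_0$, and equality holds throughout \eqref{fW}. It follows that $p(W)\subset\hat\Sigma_n$, and this holds for every component $W$. Finally, the points of $W_0$ with $m=0$ give all forms in $EV_{n-3}$ without an $x^2$-term.
\end{proof}

\section{A Liouville argument and the case of equality}\label{sEq}

Proposition \ref{pBound} only shows that $Z$ lies in $\hat\Sigma_n$ along $p(Y)$. To conclude we use the principle that compact curves close to a curve with negative normal bundle cannot move in the normal directions. In our situation this can be checked directly.

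\begin{proof}[Proof of Theorem \ref{tGeom}]
Write the elements of $V_n$ as
\[
(f,a,b)=fx^2+x\,a(y,z)+b(y,z),
\]
where $f\in S_n$, and $a$ is linear and $b$ is quadratic in $y,z$, with coefficients in $S_n$. Since $N_{n-3}\ge10$, we can choose $a^0$, $b_1^0$, $b_2^0$ whose eight coefficients are linearly independent elements of $ES_{n-3}$. Let $S'\subset S_n$ be a complement to the span of the two coefficients of $a^0$ which contains the other six. For a triple $\theta=(a,b_1,b_2)$ put
\[
Z_\theta=\{(f,\ell)\in S'\times(\CC^2\setminus0):(f,\,a,\,\ell_1b_1+\ell_2b_2)\in Z\}.
\]
The ambient variety has dimension $N_n$, so by (D1) every component of $Z_\theta$ has dimension at least $2$. The substitutions $(x,y,z)\mapsto(x/s,sy,sz)$ show that $Z_\theta$ is invariant under the $\CC^*$-action $(f,\ell)\mapsto(t^{-1}f,t\ell)$.

First take $\theta^0=(a^0,b_1^0,b_2^0)$. We claim that $f=0$ on $Z_{\theta^0}$. The form $A=(f,a^0,b)$ belonging to a point of $Z_{\theta^0}$ restricts to $fx^2$ on $E$. So it lies in $p(Y)$ by Lemma \ref{lNorm}(4), and in $\hat\Sigma_n$ by Proposition \ref{pBound}. Thus $A(x,y,z)=0$ in $S_n$ for some nonzero $(x,y,z)\in\CC^3$. Modulo $S'$ this reads $x\,a^0(y,z)=0$, so $x=0$ or $y=z=0$. The first alternative is impossible, because the three coefficients of $b$ are linearly independent. The second gives $f=0$.

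Fix norms on $S'$ and $\CC^2$. We have shown that $Z_{\theta^0}$ misses the compact set $\{\|f\|=\|\ell\|=1\}$. The same then holds for all $\theta$ in a Euclidean neighborhood of $\theta^0$. By invariance, such a $Z_\theta$ misses the whole set $\{\|f\|\,\|\ell\|=1\}$. Consider an irreducible component of $Z_\theta$ containing a point with $\|f\|\,\|\ell\|<1$. It is connected, so the regular map $f\otimes\ell$ is bounded on it, and hence constant. If the constant were nonzero, the component would lie in a single $\CC^*$-orbit, although its dimension is at least $2$. So $f=0$ on this component.

By Proposition \ref{pBound}, $Z$ contains $A^0=(0,a^0,b_1^0)$. Let $(f,a,b)\in Z$ be close to $A^0$, with $f\in S'$. The previous paragraph, applied with $\theta=(a,b,b_2^0)$ and $\ell=(1,0)$, gives $f=0$. So near $A^0$ the set $Z\cap\{f\in S'\}$ is contained in the linear space $\{f=0\}$, which has dimension $5N_n$. But this set has dimension at least $\dim Z-2=5N_n$ at $A^0$. Therefore $Z$ contains $\{f=0\}$. By invariance it contains $\hat\Sigma_n$, and since both are irreducible of the same dimension, $Z=\hat\Sigma_n$.
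\end{proof}

\end{document}
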